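\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\M}{\vec M}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Packing directed circuits in oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend two fundamental packing theorems for digraphs to oriented matroids. First, we prove the analogue of Younger's conjecture for all regular oriented matroids: either there are $k$ disjoint directed circuits, or $k^{O(1)}$ elements meet every directed circuit. Our bound is optimal up to a logarithmic factor. A polynomial bound persists for all oriented matroids that exclude two minors, on five and six elements, and no bound exists if either exclusion is dropped. Second, we determine the largest class of oriented matroids, closed under minors and reorientation, in which the Lucchesi--Younger min-max theorem holds. It has exactly three forbidden minors.
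\end{abstract}

\maketitle

\section{Introduction}

A family of $k$ disjoint directed cycles is an obvious reason why fewer than $k$ deletions cannot make a digraph acyclic. Younger conjectured that it is approximately the only reason. The proof of this conjecture by Reed, Robertson, Seymour and Thomas~\cite{RRST} was a starting point of the structure theory of digraphs.

The relevant parameters make sense for every oriented matroid.

\begin{definition}
Let $\M$ be an oriented matroid. A \emph{feedback set} is a set of elements meeting every directed circuit, and $\tau(\M)$ is the minimum size of such a set. By $\nu(\M)$ we denote the maximum number of pairwise disjoint directed circuits. By $\nu^*(\M)$ we denote the maximum total weight of a non-negative weighting of the directed circuits that puts weight at most $1$ on each element.
\end{definition}

For real $x\ge0$, let $f(x)$ be the supremum of $\tau$ over all oriented graphic matroids with $\nu\le x$. Define $f^*(x)$ in the same way from $\nu^*$. By~\cite{RRST} the function $f$ is finite. The first bound below is a recent result of Campos, Ibiapina, Lopes, Nogueira and Sau, and the second is due to Seymour. The edge versions used here follow from the vertex versions by passing to line digraphs.

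\begin{theorem}[{\cite[Corollary 14.5]{CILNS}, \cite{Sey95}}]\label{thm:digraphs}
We have $f(x)\le x^{O(1)}$ and $f^*(x)=O(x\log x\log\log x)$ as $x\to\infty$.
\end{theorem}

For directed cuts there is an exact result, the Lucchesi--Younger theorem.

\begin{theorem}[\cite{LY}]\label{thm:LY}
Every oriented bond matroid satisfies $\tau=\nu$.
\end{theorem}

Barahona, Fonlupt and Mahjoub~\cite{BFM} proved the same equality for directed cycles in orientations of graphs with no $K_{3,3}$ minor. Guenin and Thomas~\cite{GT} characterised the digraphs in which its vertex version holds hereditarily.

\subsection{Packing and Covering in Oriented Matroids}

Heuer, Steiner and Wiederrecht~\cite{HSW} carried the even dicycle problem over to regular oriented matroids, where directed cycles and directed cuts are treated on an equal footing. We do the same for the packing problem. There is reason to be sceptical, because the undirected statement is false for regular matroids: any two bonds of $K_n$ intersect, yet $n-1$ edges are needed to meet them all (see Geelen and Kabell~\cite{GK} for the undirected theory). Our first result shows that directed circuits behave better. Logarithms are to base $2$.

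\begin{theorem}\label{thm:regular}
Every regular oriented matroid with at least one directed circuit satisfies
\[
\tau\le 9f(\nu)\log(2\nu)\qquad\text{and}\qquad \tau\le 9f^*(\nu^*)\log(2\nu^*).
\]
\end{theorem}

Thus $\tau$ is bounded by a polynomial in $\nu$ and by a nearly linear function of $\nu^*$. Graphic matroids are regular, so both bounds are optimal up to the logarithmic factor, whatever the true growth of $f$ and $f^*$ is. In terms of a totally unimodular matrix $A$, the theorem says that either $Ax=0$ has $k$ non-zero non-negative solutions with disjoint supports, or the strict system $y^{\top}A>0$ becomes solvable after dropping $k^{O(1)}$ inequalities.

To go beyond regular matroids, consider the following three examples. In each of them the directed circuits intersect pairwise but have no common element, so $\nu=1<\tau$.
\begin{itemize}
\item The \emph{pentagon} is given by the vertices of a regular pentagon centred at the origin of $\mathbb R^2$. Every orientation of $U_{2,5}$ is isomorphic to a reorientation of it.
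\item The \emph{twisted whirl} is given by $-e_1,-e_2,-e_3,e_1+e_2,e_2+e_3,e_3+e_1$ in $\mathbb R^3$.
\item The third is the orientation of $M(K_{3,3})$ in which a perfect matching points from one colour class to the other and the remaining edges point back.
\end{itemize}

\begin{definition}
An oriented matroid is \emph{tame} if none of its minors is isomorphic to a reorientation of the pentagon or of the twisted whirl.
\end{definition}

Neither of these two is binary, so regular oriented matroids are tame.

\begin{theorem}\label{thm:tame}
Every tame oriented matroid with at least one directed circuit satisfies $\tau\le 9f(\nu)\log(2\nu)+\nu^2$. If either of the two exclusions is dropped from the definition of tameness, then $\tau$ is unbounded already for $\nu=1$.
\end{theorem}

Excluding the third example as well gives equality. For capacities $c\colon E(\M)\to\mathbb Z_{\ge0}$, let $\nu_c$ and $\tau_c$ be the values of $\nu$ and $\tau$ after replacing each element $e$ by $c(e)$ equally oriented parallel copies. We say that $\M$ \emph{packs} if $\nu_c=\tau_c$ for all $c$.

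\begin{theorem}\label{thm:exact}
For every oriented matroid $\M$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Every reorientation of every minor of $\M$ packs.
\item Every reorientation of every minor of $\M$ satisfies $\tau=\nu$.
\item $\M$ is tame and its underlying matroid has no $M(K_{3,3})$ minor.
\end{enumerate}
\end{theorem}

No representability is assumed here. Theorem~\ref{thm:exact} is a counterpart, for the Lucchesi--Younger theorem, of Seymour's characterisation of the matroids with the max-flow min-cut property~\cite{Sey77}.

Our proofs use the results on digraphs quoted above and do not reprove them. Replacing the sides of Seymour's decomposition by small networks is a familiar idea in optimisation, see for instance~\cite{Tru,AWZ}. Two additional difficulties arise here. A replacement must preserve the number of circuits in a packing, which the net flow across a $3$-sum does not determine. Moreover, our replacements lose a constant factor, and this loss must not compound along the decomposition.

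The paper is organised as follows. Section~\ref{sec:background} collects the tools. Theorem~\ref{thm:regular} is proved in Section~\ref{sec:regular}, and Theorems~\ref{thm:tame} and~\ref{thm:exact} in Section~\ref{sec:tame}. In Section~\ref{sec:parity} we return to the even circuits of~\cite{HSW} and show that, in contrast to digraphs, regular oriented matroids admit no such packing theorem for circuits of prescribed parity.

\section{Background}\label{sec:background}

We follow~\cite{Oxley} for matroids and~\cite{OM} for oriented matroids. Minors are ordinary minors, obtained by arbitrary deletions and contractions. An orientable matroid is binary if and only if it is regular, and all orientations of a regular matroid are reorientations of each other~\cite{BLV}. In particular, every orientation of a graphic or cographic matroid comes from a digraph. For a set $X$ of elements, $\nu(X)$, $\nu^*(X)$ and $\tau(X)$ refer to the restriction to $X$. We call $X$ \emph{acyclic} if it contains no directed circuit.

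\subsection*{Unimodular systems}
A \emph{system} is a finite family $X$ of real vectors, with repetitions allowed. Its span is $\spn X$. For $z\in\mathbb R^X$ we put $\partial z=\sum_{e\in X}z_e e$, and we call $z$ a \emph{dependency} if $\partial z=0$. Subsets are identified with their incidence vectors, so $\partial P$ is the sum of $P\subseteq X$.

A system is \emph{unimodular} if every circuit carries a dependency with coefficients $\pm1$. Equivalently, the coordinates with respect to any basis chosen from the system form a totally unimodular matrix. Regular oriented matroids are precisely those represented by unimodular systems. Two unimodular systems with the same matroid differ only by a linear isomorphism and by signs. In a unimodular system, every integral dependency $z$ is a \emph{conformal} sum of circuit dependencies with coefficients $\pm1$. This means that every non-zero entry of a summand has the same sign as the corresponding entry of $z$. For these facts see~\cite{Oxley,Sch}.

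A \emph{hub} is a unimodular set $H$ of non-zero vectors with $H=-H$. Its matroid is the simple matroid on the pairs $\pm h$. A \emph{joint} is a hub of the form $\emptyset$, $\{\pm p\}$ or $\{\pm p,\pm q,\pm(p+q)\}$ with $p,q$ independent. A joint of the last kind is a \emph{triangle}. If a unimodular system contains a joint $T$, then each of its non-zero vectors in $\spn T$ equals a vector of $T$. Regularity is preserved by $1$-, $2$- and $3$-sums, which in this language reads as follows.

\begin{lemma}[{see \cite[Section 19.4]{Sch}}]\label{lem:glue}
If two unimodular systems $U_1,U_2$ contain a joint $T$ with $\spn{U_1}\cap\spn{U_2}=\spn T$, then $U_1\cup U_2$ is unimodular.
\end{lemma}

A \emph{split} of a hub $H$ consists of hubs $H_1,H_2$ and a joint $T\subseteq H_1\cap H_2$ such that
\[
H\subseteq H_1\cup H_2\subseteq\spn H\qquad\text{and}\qquad\spn{H_1}\cap\spn{H_2}=\spn T.
\]
It is \emph{proper} if both $H_1$ and $H_2$ have smaller rank than $H$. A vector of $H$ in $\spn{H_j}$ belongs to $H_j$. Consequently every joint in $H$ is contained in $H_1$ or in $H_2$.

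\begin{theorem}[Seymour~\cite{Sey80}]\label{thm:seymour}
If a hub has no proper split, then its matroid is graphic, cographic or isomorphic to $R_{10}$.
\end{theorem}

To obtain this form from the usual one, glue unimodular representations of the two summands and use uniqueness of the representation. The ranks drop because the matroid is simple, and because a $3$-sum is needed only in the $3$-connected case, where both sides can be taken to have at least six elements.

\subsection*{Paths}
Let $T$ be a joint and let $X\cup T$ be unimodular, where the members of $T$ count as new elements. A \emph{signed path of type} $t\in T$ is a vector $z\in\{0,\pm1\}^X$ with $\partial z=t$. If $z\ge0$, it is a \emph{path}. We do not require minimality. Two types $t,t'$ are \emph{neighbours} if $t-t'\in T$.

\begin{lemma}\label{lem:paths}
Let $z\in\mathbb Z^X$ satisfy $\partial z=it+jt'$, where $t,t'$ are neighbours and $i,j\ge0$. Then $z$ is a conformal sum of $i$ signed paths of type $t$, of $j$ signed paths of type $t'$, and of dependencies. The same holds with $t'$ omitted. In particular, if $X$ is acyclic, then every $Y\subseteq X$ with $\partial Y\in\spn T$ is a disjoint union of paths.
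\end{lemma}

\begin{proof}
By unimodularity, $i$ and $j$ are integers. Decompose the dependency $(z,-i,-j)$ of $X\cup\{t,t'\}$ conformally into circuits. It suffices to show that no summand uses both $t$ and $t'$. Suppose one does, and let $P$ be its support in $X$. As $t+t'=2t'+(t-t')$, the set $P\cup\{t',t-t'\}$ is a circuit whose dependency has coefficients of absolute values $1$ and $2$. This contradicts unimodularity.

For the last statement, note that the cones spanned by pairs of neighbours cover the span of a triangle, and that an acyclic system has no non-zero non-negative dependency.
\end{proof}

We also need the max-flow min-cut theorem for regular matroids in the following form.

\begin{lemma}\label{lem:menger}
Let $X$ be acyclic, and let $\ell$ be a non-zero linear form on $\spn T$ with values in $\{0,\pm1\}$ on $T$. Among the paths whose type $t$ satisfies $\ell(t)=1$, the maximum number of disjoint ones equals the minimum size of a set meeting them all.
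\end{lemma}

\begin{proof}
Choose $t_1,t_0\in T$ with $\ell(t_1)=1$ and $\ell(t_0)=0$, omitting $t_0$ if $T$ has rank one. Maximise $s$ subject to $\partial x=st_1+s't_0$ and $0\le x\le1$, and let $\mu$ be the optimum. By total unimodularity this programme and its dual have integral optimal solutions. By Lemma~\ref{lem:paths}, the primal solution contains at least $\mu$ disjoint paths of the required kind. The dual solution is a linear form $\lambda$ that extends $\ell$, is integral on $X$, and satisfies $\sum_{e\in X}\max(0,\lambda(e))=\mu$. The at most $\mu$ elements with $\lambda(e)>0$ meet every path of the required kind.
\end{proof}

\section{Packing in Regular Oriented Matroids}\label{sec:regular}

We first arrange a system as a basic hub surrounded by branches, each with at most half the packing number. Induction makes the branches acyclic. We then replace all of them at once by simple gadgets, which leaves a basic matroid.

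\subsection{Star decompositions}

\begin{definition}
A \emph{star decomposition} of a unimodular system $E$ consists of a hub $H$, a partition of $E$ into possibly empty \emph{branches} $X_i$, $i\in I$, and joints $T_i\subseteq H$ such that
\begin{enumerate}[label=(S\arabic*)]
\item each $X_i\cup T_i$ is unimodular, and
\item whenever $v_i\in\spn{X_i}$ for all $i$ and $\sum_i v_i\in\spn H$, we have $v_i\in\spn{T_i}$ for all $i$.
\end{enumerate}
It is \emph{basic} if the matroid of $H$ is graphic, or is $R_{10}$, or is $M^*(G)$ for a graph $G$ in which the triangles among the $T_i$ are the stars of pairwise distinct vertices of degree three.
\end{definition}

\begin{lemma}\label{lem:star}
Let $\pi\in\{\nu,\nu^*\}$. Every unimodular system $E$ without zero vectors has a basic star decomposition with $\pi(X_i)\le\pi(E)/2$ for all $i$.
\end{lemma}

\begin{proof}
Call $X\subseteq E$ \emph{light} if $\pi(X)\le\pi(E)/2$. Of any two disjoint sets, at least one is light. There is a star decomposition with light branches: take $H=\{\pm e:e\in E\}$ and singleton branches $\{e\}$ with joints $\{\pm e\}$. Choose one in which the rank of $H$ is minimum and, subject to that, $|I|$ is minimum.

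Consider a split $(H_1,H_2,T)$ of $H$ and a partition $I=I_1\cup I_2$ with $T_i\subseteq H_j$ for $i\in I_j$. We may \emph{merge} $I_1$ by replacing its branches with their union $X$, giving $X$ the joint $T$, and taking $H_2$ as the new hub. The result is again a star decomposition. Indeed, by (S2) and Lemma~\ref{lem:glue} the branches in $I_1$ can be added to $H_1$ one at a time without losing unimodularity, which gives (S1). For (S2), suppose $\sum_i v_i\in\spn{H_2}$. Then $v_i\in\spn{T_i}$ for all $i$, and so $\sum_{i\in I_1}v_i\in\spn{H_1}\cap\spn{H_2}=\spn T$. Symmetrically we may merge $I_2$. One of the two mergers keeps all branches light.

It follows that $H$ has no proper split. By Theorem~\ref{thm:seymour} we are done unless its matroid is cographic and not graphic. In that case it has rank at least three and is connected, so it is $M^*(G)$ for a $2$-connected loopless graph $G$.

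No two branches $X_i,X_j$ have the same triangle $T$ as their joint. Otherwise, use the split $(T,H,T)$ with $I_1=\{i,j\}$. Merging $I_1$ decreases $|I|$, and merging $I_2$ decreases the rank of the hub.

Finally, a triangle $T\subseteq H$ is a bond of $G$ with three edges. Contracting $T$ in $M^*(G)$ leaves the direct sum of the bond matroids of its two shores, and no edge outside $T$ is spanned by $T$. If both shores contained an edge, their edge sets, each together with $T$, would form a proper split. Hence one shore is a single vertex.
\end{proof}

\subsection{Replacing an acyclic branch}

A \emph{gadget} for a joint $T$ is either a system of copies of vectors from $T$, or a \emph{claw} $\{d,\,p-d,\,p+q-d\}$, where $p,q,p+q\in T$ and $d$ is a vector in a new dimension. A claw together with its triangle represents $M(K_4)$.

\begin{lemma}\label{lem:gadget}
Let $T$ be a joint, $X\cup T$ unimodular and $X$ acyclic. There is a gadget $N$ for $T$ with the following properties.
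\begin{enumerate}[label=(\alph*)]
\item To every non-empty $Y\subseteq N$ with $\partial Y\in\spn T$ one can assign a non-empty set $\varphi(Y)\subseteq X$ with the same sum. Every element $e$ used by these sets has an \emph{owner} in $N$ that belongs to $Y$ whenever $e\in\varphi(Y)$.
\item For every $Z'\subseteq N$ there is $Z\subseteq X$ with $|Z|\le9|Z'|$ such that the type of every path in $X\setminus Z$ is the sum of a subset of $N\setminus Z'$. If $T$ is not a triangle, we can achieve $|Z|\le|Z'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any family of disjoint paths yields a gadget satisfying (a): take one copy of the type of each path, and let this copy own the elements of the path.

As $X$ is acyclic, the types that occur span a pointed cone. If $T=\emptyset$, take $N=\emptyset$. If $T$ has rank one, at most one type occurs. Take the gadget of a maximum family of disjoint paths. Then (b) holds with $Z=\emptyset$ if $Z'\ne N$, and by Lemma~\ref{lem:menger} if $Z'=N$.

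Now let $T$ be a triangle. We can name its vectors so that only the types $p$, $q$ and $p+q$ occur. Let $\alpha$, $\beta$ and $\gamma$ be the respective maximum numbers of disjoint paths of these types, where $\alpha\ge\beta$.

\begin{claim}\label{cl:cuts}
The paths of type $p$ can be met by $\alpha$ elements, and those of types $p$ and $p+q$ together by at most $\alpha+\gamma$ elements. The same holds for $q$ with $\beta$ in place of $\alpha$.
\end{claim}

This is Lemma~\ref{lem:menger} for $(\ell(p),\ell(q))=(1,-1),(1,0),(-1,1),(0,1)$.

\begin{claim}\label{cl:disjoint}
Every path of type $p$ is disjoint from every path of type $q$.
\end{claim}

The sum $z$ of their incidence vectors satisfies $\partial z=p+q$. By Lemma~\ref{lem:paths} with $t=p+q$, and by acyclicity, $z$ is a single path. So $z$ has no entry $2$.

\begin{claim}\label{cl:combine}
Let $t,t'$ be neighbours. Suppose $Y\subseteq X$ contains $m$ disjoint paths of type $t$, and also contains $m'$ disjoint paths of type $t'$, where $(m,m')\ne(1,1)$. Then $Y$ contains $i=\lceil m/3\rceil$ paths of type $t$ and $j=\lceil m'/3\rceil$ paths of type $t'$, all pairwise disjoint.
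\end{claim}

We may assume $m\ge m'$, and then $i+j\le m$. Let $x$ be the union of $m$ disjoint paths of type $t$, and $y$ the union of $j$ disjoint paths of type $t'$. We have
\[
\partial(x-y)=(m-j)t+j(t-t'),
\]
and $t$ and $t-t'$ are neighbours. Decompose $x-y$ by Lemma~\ref{lem:paths}, and add $i$ of its signed paths of type $t$ to $y$. Each entry of the result lies between the corresponding entries of $x$ and $y$. So the result is a subset of $Y$, and its sum is $it+jt'$. A second application of Lemma~\ref{lem:paths} proves the claim.

\medskip
We now choose the gadget according to three cases.

\emph{Case 1: $\gamma\ge4$, or $\beta=0$ and $(\alpha,\gamma)\ne(1,1)$.}
If $\gamma\ge4$, Claim~\ref{cl:combine} gives $\lceil\beta/3\rceil$ paths of type $q$ and $\lceil\gamma/3\rceil\ge2$ paths of type $p+q$, all disjoint. Set aside those of type $q$. By Claim~\ref{cl:disjoint} this destroys no path of type $p$, so we may apply Claim~\ref{cl:combine} to the types $p$ and $p+q$ in the remainder. If $\beta=0$, only this second step is needed. We obtain a disjoint family with at least $\alpha/3$, $\beta/3$ and $\gamma/9$ paths of the three types. Let $N$ be its gadget.

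\emph{Case 2: $\beta\ge1$ and $\gamma\le3$.}
By Claim~\ref{cl:disjoint} there is a disjoint family of $\alpha$ paths of type $p$ and $\beta$ paths of type $q$. Let $N$ be its gadget.

We verify (b) in these two cases. Call $p$ \emph{lost} if $N\setminus Z'$ contains no copy of $p$, and likewise for $q$. Call $p+q$ \emph{lost} if $N\setminus Z'$ contains no copy of it and at least one of $p,q$ is lost. A type that is not lost is the sum of a subset of $N\setminus Z'$. By Claim~\ref{cl:cuts}, we can meet all paths of lost types by paying $\alpha$ if $p$ is lost, $\beta$ if $q$ is lost, and $\gamma$ if $p+q$ is lost. In Case~1 the total is at most $9|Z'|$. In Case~2 it is zero if $Z'=\emptyset$, and at most $|Z'|+3\le4|Z'|$ otherwise.

\emph{Case 3: $\beta=0$ and $\alpha=\gamma=1$.}
Let $N$ be the claw $\{d,p-d,p+q-d\}$. Its only non-empty subsets with sum in $\spn T$ are $\{d,p-d\}$ and $\{d,p+q-d\}$. Assign to them paths of types $p$ and $p+q$, with $d$ as the owner of all their elements. This gives (a). For (b), take $Z=\emptyset$ if $Z'=\emptyset$. Otherwise meet all paths by at most two elements, using Claim~\ref{cl:cuts}.
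\end{proof}

\subsection{Proof of Theorem~\ref{thm:regular}}

Let $(\pi,g)$ be $(\nu,f)$ or $(\nu^*,f^*)$. The function $g$ is non-decreasing. Disjoint unions of digraphs show that it is superadditive and that $g(x)\ge\lfloor x\rfloor$. All values of $\pi$ lie in $\{0\}\cup[1,\infty)$.

\begin{lemma}\label{lem:torso}
If a unimodular system $E$ has a basic star decomposition with acyclic branches, then $\tau(E)\le9g(\pi(E))$.
\end{lemma}

\begin{proof}
Replace each branch $X_i$ by a gadget $N_i$ from Lemma~\ref{lem:gadget}, with a separate new dimension for each claw. Let $N$ be the disjoint union of the $N_i$. It is unimodular by Lemma~\ref{lem:glue}.

First, $\pi(N)\le\pi(E)$. Let $C$ be a directed circuit of $N$. The new dimensions must cancel, so $\partial(C\cap N_i)\in\spn{T_i}$ for all $i$. Replacing every non-empty $C\cap N_i$ by $\varphi(C\cap N_i)$ gives a non-empty subset of $E$ with sum zero. It contains a directed circuit $\widehat C$. An element belongs to $\widehat C$ only if its owner belongs to $C$. Hence $C\mapsto\widehat C$ transfers both integral and fractional packings.

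Second, $\tau(E)\le9\tau(N)$. Let $Z'$ be a feedback set of $N$. Apply Lemma~\ref{lem:gadget}(b) to each $Z'\cap N_i$, and let $Z$ be the union of the resulting sets. Suppose that $E\setminus Z$ contains a directed circuit $C$. By (S2) and Lemma~\ref{lem:paths}, each $C\cap X_i$ is a disjoint union of paths. Replace each of these paths by a subset of $N_i\setminus Z'$ with the same sum. Adding up gives a non-zero non-negative dependency of $N\setminus Z'$, a contradiction.

It remains to identify $N$. Adding a claw to the hub glues $M(K_4)$ onto a triangle. In a graphic matroid, this adds a vertex adjacent to the three vertices of the triangle. In $M^*(G)$, where the triangle is the star of a vertex of degree three, it replaces that vertex by a $3$-cycle. This can be done at distinct vertices independently. The matroid of $N$ then arises by parallel extensions and deletions. So $N$ is graphic in the first case, giving $\tau(N)\le g(\pi(N))$. It is cographic in the second, giving $\tau(N)=\nu(N)\le g(\pi(N))$ by Theorem~\ref{thm:LY}.

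If the hub is $R_{10}$, it has no triangles, so the argument above gives $\tau(E)\le\tau(N)$. All circuits of $N$ have at most six elements. The union of a maximum packing is a feedback set, so $\tau(N)\le6\nu(N)\le6g(\pi(E))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Put $\Phi(0)=0$ and $\Phi(x)=9g(x)\log(2x)$ for $x\ge1$. We prove $\tau(E)\le\Phi(\pi(E))$ for unimodular systems $E$ by induction on $|E|$. We may assume $x=\pi(E)\ge1$. Deleting a zero vector lowers both $\tau$ and $\pi$ by one, and $\Phi(x-1)+1\le\Phi(x)$. So we may assume there is none.

Take the decomposition from Lemma~\ref{lem:star}, and let $Z_i$ be a minimum feedback set of $X_i$. The numbers $x_i=\pi(X_i)$ satisfy $2x_i\le x$ and $\sum_i x_i\le x$. In particular $X_i\ne E$, and induction gives
\[
\sum_i|Z_i|\le\sum_{i:\,x_i\ge1}9g(x_i)\log(2x_i)\le9g(x)\log x .
\]
After all $Z_i$ are deleted, the branches are acyclic. By Lemma~\ref{lem:torso}, at most $9g(x)$ further elements meet the remaining directed circuits. The total is at most $\Phi(x)$.
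\end{proof}

\section{Forbidden Minors for Packing Directed Circuits}\label{sec:tame}

We treat $3$-connected oriented matroids first and $2$-sums afterwards. All parameters considered are additive over direct sums.

\subsection{The $3$-connected case}

Let $\mathcal W^n$ be the whirl of rank $n$, so $\mathcal W^2=U_{2,4}$. We use three known results.
\begin{enumerate}[label=(F\arabic*)]
\item A $3$-connected matroid of rank and corank at least three has a $U_{2,5}$ minor if and only if it has a $U_{3,5}$ minor \cite[Section 12.2]{Oxley}.
\item Let $M$ be $3$-connected and neither a wheel nor a whirl. Let $N$ be a minor of $M$, where either $N\cong\mathcal W^3$, or $N\cong\mathcal W^2$ and $M$ has no $\mathcal W^3$ minor. Then $M$ has a minor isomorphic to a $3$-connected single-element extension or coextension of $N$. This is a case of Coullard's strengthening of the Splitter Theorem, see \cite{CO} and \cite[Section 12.3]{Oxley}.
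\item Every orientation of a ternary matroid is realisable over $\mathbb R$ \cite{LS}.
\end{enumerate}

After scaling, a real representation of $\mathcal W^n$ has \emph{spokes} $e_1,\dots,e_n$ and \emph{rim}
\[
e_1-e_2,\ \dots,\ e_{n-1}-e_n,\ e_n-\theta e_1,\qquad\theta\notin\{0,1\}.
\]
The oriented matroid depends only on the signs of $\theta$ and $\theta-1$. For $n=3$ and $\theta<0$ it is a reorientation of the twisted whirl.

\begin{lemma}\label{lem:3conn}
Every $3$-connected tame oriented matroid $\M$ is regular or packs.
\end{lemma}

\begin{proof}
Suppose that the underlying matroid $M$ is not regular. If its corank is at most two, then $\M$ is realisable and its cone of non-negative dependencies has at most two extreme rays. So there are at most two directed circuits, and $\M$ packs. Otherwise $M$ has no $U_{3,5}$ minor by (F1). It also has no $U_{2,5}$ minor, and $F_7$ and $F_7^*$ are not orientable. These four are the excluded minors for ternary matroids, so $M$ is ternary. Being non-binary, it has a $\mathcal W^2$ minor.

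Suppose $M$ is not a whirl. As $U_{2,5}$ and $U_{3,5}$ are excluded, (F2) first gives a $\mathcal W^3$ minor, and then a $3$-connected extension or coextension of $\mathcal W^3$ as a minor. The twisted whirl is self-dual up to reorientation. For a contradiction it therefore suffices, by (F3), to find a whirl with $\theta<0$ in each real representation of a simple ternary single-element extension of $\mathcal W^3$ of rank three. The seven points of $PG(2,3)$ outside $\mathcal W^3$ give three such extensions.
\begin{itemize}
\item In $F_7^-$, the new point lies on the three lines joining a spoke to the opposite rim element. Their concurrence forces $\theta=-1$.
\item The matroid $O_7$ is $M(K_4)$, represented by the vectors $e_i$ and $e_i-e_j$, with a fourth point $e_3-\theta e_1$ on the line through $e_1,e_3,e_3-e_1$. These three points cut the projective line into three arcs, which the symmetries of $K_4$ permute transitively. So we may assume $\theta<0$. Now delete $e_3-e_1$.
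\item The matroid $P_7$ has the lines $\{o,a_i,b_i\}$ for $i=1,2,3$, together with $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$. Let $z$ be the point where the last two lines meet in the real projective plane. Number the points so that $b_1,b_2$ separate $b_3$ from $z$. Choose coordinates with $(b_1,o,b_2)=(e_1,e_2,e_3)$, $a_1=e_1-e_2$ and $a_2=e_2-e_3$. Then $z=e_3-e_1$, and so $b_3=e_3-\theta e_1$ with $\theta<0$. Now delete $a_3$.
\end{itemize}

Hence $M=\mathcal W^n$ with $n\ge3$, and by (F3) $\M$ is a reorientation of the representation above. We have $\theta>0$, since contracting rim elements and deleting spokes yields $\mathcal W^3$ with the same $\theta$. Replacing $\theta$ by $1$ turns $\M$ into the graphic matroid of an oriented wheel $D$, without changing the signs of the circuits that correspond to cycles through the centre.

The other circuits of $M$ consist of the rim $R$ and one spoke. For each $j$, a positive combination of the displayed rim vectors equals $(1-\theta)e_j$. So if $R$ is not a directed cycle of $D$, then $\M$ and $D$ have the same directed circuits, and $\M$ packs by planar duality and Theorem~\ref{thm:LY}. If $R$ is directed, it is replaced in $\M$ by the circuits $R\cup\{s\}$ with $s\in S$. Here $S$ is either the set of all spokes entering the centre or the set of all spokes leaving it.

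Take a maximum packing in $D$ for capacities $c$. Each cycle through the centre uses exactly one element of $S$. Distribute the unused capacity of $S$ among the copies of $R$ in the packing. This gives $\nu_c(\M)\ge\min(\nu_c(D),c(S))$. Both $S$ and every feedback set of $D$ are feedback sets of $\M$. Since $\nu_c(D)=\tau_c(D)$, it follows that $\M$ packs.
\end{proof}

\subsection{Oriented $2$-sums}

Let $\M$ be connected with a $2$-separation $(X,Y)$. Then $M$ is the $2$-sum of matroids $M_1$ on $X\cup\{p\}$ and $M_2$ on $Y\cup\{p\}$. Let $\mathcal P$ be the family of sets $P\subseteq X$ for which $P\cup\{p\}$ is a circuit of $M_1$, and define $\mathcal Q$ likewise for $M_2$. The circuits meeting both sides are the sets $P\cup Q$ with $P\in\mathcal P$ and $Q\in\mathcal Q$. Given an orientation $\M_1$, let $\mathcal P^+$ consist of those $P$ for which $P\cup\{p\}$ is directed, and $\mathcal P^-$ of those for which it becomes directed when $p$ is reversed. Define $\mathcal Q^\pm$ likewise. The next statement is folklore, and we include a proof.

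\begin{lemma}\label{lem:signs}
There are orientations $\M_1,\M_2$, each isomorphic to a reorientation of a proper minor of $\M$, which agree with $\M$ on $X$ and $Y$ and have the following property. The directed circuits of $\M$ meeting both sides are the sets $P\cup Q$ with $(P,Q)\in(\mathcal P^+\times\mathcal Q^+)\cup(\mathcal P^-\times\mathcal Q^-)$.
\end{lemma}

\begin{proof}
Fix a signed circuit $P_0\cup Q_0$ meeting both sides. Sign each $P\in\mathcal P$ so that $P\cup Q_0$ is a signed circuit, and each $Q\in\mathcal Q$ so that $P_0\cup Q$ is one. Obtain $\M_1$ by restricting to $X\cup Q_0$ and contracting $Q_0$ to one element $p$, reoriented if necessary to be positive in $Q_0$. Define $\M_2$ symmetrically. Let $\varepsilon(P,Q)\in\{\pm1\}$ be such that $P\cup\varepsilon(P,Q)Q$ is a signed circuit. We need $\varepsilon\equiv1$, and for this it suffices to show that always
\[
\varepsilon(P,Q)\,\varepsilon(P,Q')\,\varepsilon(P',Q)\,\varepsilon(P',Q')=1 .
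\]
Take a counterexample with $|P\cup P'|+|Q\cup Q'|$ minimum. Then $P\ne P'$ and $Q\ne Q'$. Pick $e\in P\setminus P'$ and $e'\in P'\setminus P$. No $P''\in\mathcal P$ is contained in $(P\cup P')\setminus\{e,e'\}$, since otherwise $(P,P'')$ or $(P'',P')$ would give a smaller counterexample. Hence $\{e,e',p\}$ is a cocircuit of $M_1|(P\cup P'\cup\{p\})$. Choose $h,h'$ in the same way for $Q,Q'$. Then $\{e,e',h,h'\}$ is a cocircuit of $M|(P\cup P'\cup Q\cup Q')$. It meets each of the four circuits in exactly one element on each side. By orthogonality, $\varepsilon$ on these four pairs is a product of a sign depending only on the first argument and a sign depending only on the second. So the displayed product is $1$, a contradiction.
\end{proof}

Eliminating $p$ shows that a member of $\mathcal P^+$ and a member of $\mathcal P^-$ together contain a directed circuit. Thus an acyclic subset of $X$ contains members of at most one of these two families, and similarly for $Y$. For digraphs, the following lemma goes back to~\cite{BFM}.

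\begin{lemma}\label{lem:2sum}
If $\M_1$ and $\M_2$ pack for both orientations of $p$, then $\M$ packs.
\end{lemma}

\begin{proof}
Fix capacities $c$. Let $a^+$ be the minimum capacity of a subset of $X$ meeting all directed circuits in $X$ and all members of $\mathcal P^+$. Define $a^-$ from $\mathcal P^-$, and define $b^\pm$ likewise for $Y$. By the preceding remark, $a=\min(a^+,a^-)$ equals $\tau_c(X)$, and $b=\min(b^+,b^-)$ equals $\tau_c(Y)$. Reversing $p$ in both parts if necessary, we may assume $a=a^-$.

Give $p$ the capacity $t=\min(a^+-a,\,b^+-b)$. A minimum feedback set of $\M_1$ has capacity $\min(a^+,a+t)=a+t$, so there is a packing of this size. At most $a$ of its members avoid $p$ and at most $t$ contain $p$, so both numbers are attained. The same holds for $\M_2$ with $b$ in place of $a$. Pairing the members through $p$ gives
\[
\nu_c(\M)\ge a+b+t=\min(a^++b,\ a+b^+).
\]
On the other hand, $\tau_c(\M)\le\min(a^++b^-,\,a^-+b^+)$. If $b=b^-$, the two bounds coincide. If $b=b^+$, both equal $a+b$.
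\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Clearly (i) implies (ii). The three examples in the introduction show that (ii) implies (iii). Condition (iii) is closed under minors and reorientation, so it remains to show by induction that it makes $\M$ pack. By Lemmas~\ref{lem:signs} and~\ref{lem:2sum} we may assume that $\M$ is $3$-connected, and by Lemma~\ref{lem:3conn} that it is regular.

A $3$-connected regular matroid is graphic, is cographic, or has an $R_{10}$ or $R_{12}$ minor~\cite{Sey80}. Both $R_{10}$ and $R_{12}$ have an $M(K_{3,3})$ minor. By Wagner's theorem, a simple $3$-connected graph with no $K_{3,3}$ minor is planar or is $K_5$. So $M$ is cographic or is $M(K_5)$. In the first case $\M$ packs by Theorem~\ref{thm:LY}, as parallel extensions remain cographic. Every orientation of $K_5$ packs by~\cite{BFM}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tame}}

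We need a version of Menger's theorem for tame oriented matroids.

\begin{lemma}\label{lem:port}
Let $\M$ be tame.
\begin{enumerate}[label=(\alph*)]
\item If $\M-r$ is acyclic for some element $r$, then $\M$ packs.
\item If $\M$ is connected and has a $2$-separation $(X,Y)$ with $Y$ acyclic, then for all capacities $c$ there is a tame $\M'$ with fewer elements, and with capacities $c'$, such that $\nu_{c'}(\M')\le\nu_c(\M)$ and $\tau_c(\M)\le\tau_{c'}(\M')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both statements together by induction on the number of elements.

For (b), if $\mathcal Q^+$ and $\mathcal Q^-$ are both empty, take $\M'=\M-Y$. Otherwise exactly one of them is non-empty, and we may assume it is $\mathcal Q^+$. Apply (a) to $\M_2$ with a large capacity on $p$. It shows that the maximum size $\mu$ of a packing of members of $\mathcal Q^+$ equals the minimum capacity of a set meeting them all. Let $\M'=\M_1$, with capacity $\mu$ on $p$. Packings lift to $\M$ by replacing the uses of $p$ with members of this packing. Feedback sets lift by replacing $p$ with this set.

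For (a), we may assume that $\M$ is connected and that $r$ is not a loop. If $\M$ is regular, apply Lemma~\ref{lem:menger} with $T=\{\pm r\}$ after adding parallel copies. If it is $3$-connected and not regular, apply Lemma~\ref{lem:3conn}. Otherwise take a $2$-separation $(X,Y)$ with $r\in X$ and construct $\M'$ as above. A directed circuit of $\M'-r$ would lift to one of $\M-r$. So $\M'$ packs by induction, and $\tau_c(\M)\le\nu_c(\M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Let $\Phi(k)=9f(k)\log(2k)$ and $\Phi(0)=0$. This function is non-decreasing and superadditive. We prove $\tau_c\le\Phi(k)+k^2$, where $k=\nu_c$, by induction on the number of elements. We may assume that $c$ is positive and $\M$ is connected. If $\M$ is $3$-connected, use Lemma~\ref{lem:3conn} and Theorem~\ref{thm:regular}.

Otherwise let $(X,Y)$ be a $2$-separation. By Lemma~\ref{lem:port}(b) we may assume that $k_1=\nu_c(X)$ and $k_2=\nu_c(Y)$ are positive. Note that $k_1+k_2\le k$. Delete a minimum feedback set from each side. Each side is now acyclic, so the remaining directed circuits are, say, the unions of a surviving member of $\mathcal P^+$ and a surviving member of $\mathcal Q^+$. One of these two surviving families has packing number at most $k$. By Lemma~\ref{lem:port}(a), it can be met by a set of capacity at most $k$. Hence
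\[
\tau_c(\M)\le\Phi(k_1)+\Phi(k_2)+k_1^2+k_2^2+k\le\Phi(k)+(k-1)^2+1+k\le\Phi(k)+k^2 .
\]

For the second assertion, consider two families $\ell_0,\ell_1,\dots,\ell_m$ of linear forms on $\mathbb R^3$.
\begin{itemize}
\item Let $m=5$, let $\ell_1,\dots,\ell_5$ define the facets of the cone over a regular pentagon, and let $\ell_0$ be the height. The matroid of these forms is $U_{3,6}$.
\item Let $m=6$, let $\ell_1,\dots,\ell_6$ be the forms $z_i$ and $z_i+z_j$ with $i<j$, and let $\ell_0=z_1+z_2+z_3$. The matroid of these forms is $F_7^-$.
\end{itemize}
In both cases put $K=\{z:\ell_j(z)\ge0\text{ for all }j\ge1\}$. The form $\ell_0$ is positive on $K\setminus\{0\}$. For any two points of $K\setminus\{0\}$, some $\ell_j$ with $j\ge1$ is positive on both. Each $\ell_j$ with $j\ge1$ vanishes somewhere on $K\setminus\{0\}$.

Take the complete $m$-ary rooted tree of depth $d$. Assign a vector $z_v\in\mathbb R^3$ to each inner node $v$, subject to $\ell_0(z_w)=\ell_j(z_v)$ whenever the inner node $w$ is the $j$th child of $v$. If the $j$th child of $v$ is a leaf, give it the value $\ell_j(z_v)$. The resulting vectors of leaf values form the space of dependencies of an oriented matroid $\M_d$.

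If all leaf values are non-negative, then working upwards shows that all $z_v$ lie in $K$. If moreover some leaf value is positive, the vector at the root is non-zero. Descending from the root, we find that any two such dependencies are positive at a common leaf. So $\nu(\M_d)=1$. Call a node \emph{blocked} by a set $Z$ of leaves if its subtree has no non-zero non-negative assignment vanishing on $Z$. A blocked inner node has at least two blocked children, so $\tau(\M_d)\ge2^d$.

The underlying matroid of $\M_d$ arises from copies of $U_{3,6}$, respectively $(F_7^-)^*$, by $2$-sums and one contraction. A $3$-connected minor of a $2$-sum is isomorphic to a minor of one of the parts. So the first construction has no $\mathcal W^3$ minor. The second is ternary and has no $U_{2,5}$ minor.
\end{proof}

\section{On Directed Circuits of Prescribed Parity}\label{sec:parity}

In digraphs, odd directed cycles have the half-integral Erd\H os--P\'osa property~\cite{KKKX}, and even directed cycles have the quarter-integral one~\cite{GKKW}. Neither theorem extends to bond matroids, even for fractional packings.

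\begin{proposition}
Fix a parity. For every $n\ge1$ there is a digraph whose directed bonds of that parity intersect pairwise, have fractional packing number less than $2$, and cannot all be met by $n$ edges.
\end{proposition}

\begin{proof}
Take vertices $s,t$, vertices $u_i,v_i$ for $1\le i\le2n+1$, and vertices $x_S,y_S$ for each set $S$ of $n+1$ indices. Add a \emph{short link} $u_i\to v_i$, consisting of one step, for each $i$. Add \emph{long links}, which are directed paths with $n+1$ steps, as follows:
\[
s\to t,\qquad s\to u_i,\qquad v_i\to t,\qquad x_S\to y_S,\qquad u_i\to x_S\ \text{ and }\ y_S\to v_i\ \text{ for }i\in S.
\]
The steps of the links $x_S\to y_S$ are single edges. So are those of $s\to t$ if the chosen parity is even. Every other step consists of two parallel edges.

This digraph is acyclic, with $s$ as its only source and $t$ as its only sink. So every directed cut is a bond that separates $s$ from $t$, and it contains at most one step of each link. It has the chosen parity precisely when it meets an odd number of the links $x_S\to y_S$. A directed cut that meets the link $x_S\to y_S$ contains the short links $u_i\to v_i$ for all $i\in S$. These are more than half of all short links, which proves the two packing statements.

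Now let $Z$ be a set of at most $n$ edges. Choose $S$ so that $Z$ avoids its short links, and let $U=\{s,x_S\}\cup\{u_i:i\in S\}$. No link enters $U$. Cut every link leaving $U$ at a step that avoids $Z$. The result is a directed bond of the chosen parity that is disjoint from $Z$.
\end{proof}

\section{Concluding remarks}

Our results do not decide the conjecture or the algorithmic questions on even circuits posed in~\cite{HSW}. Within the packing theory, the logarithm in Theorem~\ref{thm:regular} comes from the depth of the induction, and we do not know whether it is needed.

\begin{problem}
Does every regular oriented matroid satisfy $\tau\le f(\nu)$?
\end{problem}

McCuaig~\cite{McC} proved that a digraph without two disjoint directed cycles has a feedback set of size at most $3$. So Theorem~\ref{thm:regular} gives $\tau\le27$ when $\nu=1$, and a positive answer would improve this to $3$.

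Theorem~\ref{thm:exact} is a complete characterisation, whereas Theorem~\ref{thm:tame} is not. For example, oriented matroids of bounded rank need not be tame, but trivially have $\tau=O(\nu)$.

\begin{problem}
For which classes of oriented matroids, closed under minors and reorientation, is $\tau$ bounded by a function of $\nu$?
\end{problem}

\end{document}
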